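# Which circle actions are determined by their positive words?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golenishcheva-Kutuzova, Gorodetski, Kleptsyn and Volk proved that, among forward and backward minimal tuples of circle homeomorphisms, the translation numbers of positive words determine the tuple. We replace their hypothesis by a necessary and sufficient condition. With no hypothesis at all, we describe exactly when two tuples have the same positive translation numbers, which answers a question of Kleptsyn, Kudryashov and Okunev. We also show that a generic robustly minimal tuple is determined, up to orientation, by the set of positive words that have a fixed point.

## 1. Introduction

Let $H$ be the group of increasing homeomorphisms of $\mathbb R$ commuting with $x\mapsto x+1$, and let $\tau(b)=\lim b^n(0)/n$ be the translation number. Fix $k\ge2$. Let $W$ be the free group on $a_1,\dots,a_k$, and $W^+$ the set of nonempty positive words. A tuple $f=(f_1,\dots,f_k)\in H^k$ defines a homomorphism $w\mapsto f_w$ from $W$ to $H$. In a word $e_n\cdots e_1$, the letter $e_1$ acts first.

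Two tuples $f,g$ are **isospectral** if $\tau(f_w)=\tau(g_w)$ for all $w\in W^+$. They are **semi-conjugate** if this holds for all $w\in W$. By the work of Ghys and Matsumoto [Gh, Mt], this is the usual notion of semi-conjugacy; see Lemma 2.1. We call $f$ **rigid** if every tuple isospectral to $f$ is semi-conjugate to $f$.

A *forward-minimal set* is a minimal nonempty closed $\mathbb Z$-periodic set $M\subset\mathbb R$ with $f_iM\subset M$ for all $i$. *Backward-minimal sets* are defined using the $f_i^{-1}$. The tuple is *forward* or *backward minimal* if $\mathbb R$ is such a set, and *two-sided minimal* if both hold. It is *group-minimal* if $W$ acts minimally on $\mathbb R/\mathbb Z$. Finite orbits and invariant probability measures always refer to the action on $\mathbb R/\mathbb Z$.

### Previous results

To my knowledge, the strongest general result on positive words is the following; see also [Ma, Remark 5.12].

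**Theorem** [GGKV]. *Two isospectral tuples that are both two-sided minimal are conjugate.*

Example 2 of [GGKV] shows that rotation numbers, meaning $\tau$ mod 1, do not suffice in that theorem. Wolff [Wo] proved that the rotation numbers of all group elements do determine a non-elementary, non-discrete representation into $\mathrm{PSL}_2(\mathbb R)$, among representations into $\mathrm{PSL}_2(\mathbb R)$.

Kleptsyn, Kudryashov and Okunev [KKO, §3] ask for the best statement that holds without any minimality assumption. In particular they ask whether positive translation numbers detect an *invariant interval-domain*. This is a nonempty proper subset of the circle that is a finite union of open arcs and is mapped into itself by every $f_i$.

### New results

Let $M$ be a forward- or backward-minimal set. A *gap* of $M$ is a component $J$ of $\mathbb R\setminus M$. A letter $e\in\{a_1^{\pm1},\dots,a_k^{\pm1}\}$ is an **exit** of $J$ if some reduced word $w=e_n\cdots e_1$ with $e_1=e$ satisfies $f_w(J)\cap M\ne\emptyset$. If $f$ is group-minimal, every gap has an exit.

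Rigidity depends only on the semi-conjugacy class, and every tuple without a finite orbit is semi-conjugate to a group-minimal one [Gh]. So the following theorem covers all tuples.

**Theorem A (exact criterion).**

1. *A tuple with a finite orbit is not rigid.*
2. *A group-minimal tuple is rigid if and only if every gap of every forward- or backward-minimal set has exactly one exit.*
3. *A non-rigid tuple is isospectral to continuum many pairwise non-semi-conjugate tuples.*

The theorem of [GGKV] is contained in the case where there are no gaps. Section 6 gives a rigid group-minimal tuple that is neither forward nor backward minimal.

Next we identify what positive words determine in general. A **harmonic coordinate** for $f$ is a forward-minimal set $F$ with a continuous nondecreasing map $\phi:F\to\mathbb R$ such that, for some constant $d$,

$$\phi(x+1)=\phi(x)+1,\qquad \frac1k\sum_i\phi(f_ix)=\phi(x)+d. \tag{1}$$

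One always exists (Lemma 3.1). By (1) and monotonicity, $\phi(x)=\phi(x')$ implies $\phi(f_ix)=\phi(f_ix')$ for every $i$. So $\bar f_i\circ\phi=\phi\circ f_i$ defines maps $\bar f_i$ of $\phi(F)$. We call $(\phi(F);\bar f_1,\dots,\bar f_k)$ a **core** of $f$.

**Theorem B (complete invariant).** *Let $f,g\in H^k$ be arbitrary, and choose any core of each. The following are equivalent.*

1. *$f$ and $g$ are isospectral.*
2. *The two cores are conjugate by a translation of $\mathbb R$.*
3. *For some nonnegative sequence $r_n=o(\sqrt n)$, the proportion of positive words $w$ of length $n$ with $|\tau(f_w)-\tau(g_w)|\le r_n$ does not tend to $0$.*

In particular, the core is unique up to translation. The new content is the equivalence of 1 and 2. The equivalence of 1 and 3 is essentially a case of the central limit theorem of Björklund and Hartnick [BH], and we include a short proof.

**Corollary 1.**

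1. *Let $f$ be two-sided minimal, and let $g$ be any tuple satisfying condition 3 of Theorem B. Then $hg_i=f_ih$ for a continuous nondecreasing $h$ commuting with $x\mapsto x+1$. If $g$ is group-minimal, $h$ is a conjugacy.*
2. *A forward minimal tuple is rigid if and only if it is also backward minimal.*
3. *A tuple has an invariant interval-domain if and only if its core is finite modulo $\mathbb Z$. Hence positive translation numbers detect such domains.*

Finally, we recover the action from much less data. Consider the condition

> **(R)** On the circle, the identity is a uniform limit of fixed-point-free maps $f_w$ with $w\in W^+$.

Let $Z(f)=\{w\in W^+:\tau(f_w)\in\mathbb Z\}$ be the set of positive words with a fixed point on the circle. The *mirror* of $g$ is the tuple of maps $x\mapsto-g_i(-x)$.

**Theorem C (rotation numbers and fixed points).** *Let $f$ satisfy (R), and let $g\in H^k$ be arbitrary.*

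1. *If $\tau(f_w)\equiv\tau(g_w)\pmod 1$ for all $w\in W^+$, then $g$ becomes semi-conjugate to $f$ after adding integers to the $g_i$.*
2. *If $f$ has no invariant probability measure and $Z(f)=Z(g)$, the same conclusion holds for $g$ or for its mirror.*

These hypotheses on $f$ are generic. For $r=0,1,\dots,\infty$, let $\mathcal N^r$ be the $C^r$-interior of the set of $C^r$ tuples having no interval-domain $U$ with $f_i(\overline U)\subset U$ for all $i$. It contains all robustly forward minimal tuples. By [KKO, §5.3], the tuples for which some positive word is conjugate to an irrational rotation are dense in $\mathcal N^r$. They satisfy (R), which is a $G_\delta$ condition. Having no invariant probability measure is open and dense [KKO, §2.3]. So **both parts of Theorem C apply on a residual subset of $\mathcal N^r$**.

## 2. Preliminaries

We use the following standard facts. The function $\tau$ is continuous, $\tau(b^n)=n\tau(b)$, and $|b(x)-x-\tau(b)|\le1$. For $p\in\mathbb Z$, we have $\tau(b)=p$ exactly when $b(x)=x+p$ for some $x$. Consequently, for $V=W$ or $V=W^+$ and any $x,y\in\mathbb R$,

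$$\tau(f_w)=\tau(g_w)\ \text{ for all }w\in V\iff\sup_{w\in V}|f_w(x)-g_w(y)|<\infty. \tag{2}$$

A finite forward- or backward-invariant subset of the circle is permuted by the generators, so it is a union of finite orbits.

**Lemma 2.1** (standard). *If $f,g$ are semi-conjugate, there is a nondecreasing $h$ commuting with $x\mapsto x+1$ such that $hg_i=f_ih$. It is continuous if $f$ is group-minimal, and a homeomorphism if both tuples are.*

*Proof.* Take $h=\sup_{w\in W}f_w^{-1}g_w$, which is finite by (2). Its image is periodic and invariant under the group generated by $f$. If that group is minimal, the image is dense, so $h$ has no jumps. The set where $h$ is locally constant is open, periodic, invariant under the group generated by $g$, and different from $\mathbb R$. If $g$ is group-minimal, this set is empty. ∎

We also use Malicet's contraction theorem [Ml, Theorem A], in the following weak form.

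**Theorem** (Malicet). *If $f$ has no invariant probability measure, every point has a neighbourhood whose images under some sequence of positive words have diameters tending to $0$.*

## 3. The core: proof of Theorem B

The following construction is the one behind Antonov's martingale [An], which is also used in [GGKV]; compare [DKNP].

**Lemma 3.1.** *Every tuple has a harmonic coordinate. Moreover, suppose $f$ has no finite orbit and $B$ is a backward-minimal set. Then there is a continuous nondecreasing $\phi:\mathbb R\to\mathbb R$ satisfying (1) that is constant on an open interval exactly when the interval misses $B$.*

*Proof.* If there is an orbit with $q$ points, let $F$ be its lift and $\phi$ an increasing bijection $F\to\frac1q\mathbb Z$.

Otherwise, the Krylov–Bogolyubov argument gives a probability measure $\mu$ on $B/\mathbb Z$ with $\mu=\frac1k\sum_i(f_i^{-1})_*\mu$. Its support is backward invariant, so it equals $B/\mathbb Z$. It has no atoms, since the atoms of maximal mass would form a finite forward-invariant set.

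Lift $\mu$ periodically to $\mathbb R$ and let $\phi$ be a distribution function. Stationarity says that
$$\phi(y)-\phi(x)=\frac1k\sum_i\bigl(\phi(f_iy)-\phi(f_ix)\bigr),$$
which is (1). Restricting $\phi$ to any forward-minimal set gives a harmonic coordinate. ∎

Let $(F,\phi)$ and $(F',\psi)$ be harmonic coordinates for $f$ and $g$, with constants $d$ and $d'$. Write $T_w=f_w\times g_w$, $T_i=T_{a_i}$, and $u(x,y)=\phi(x)-\psi(y)$. On $F\times F'$ we have $u(x,y)=x-y+O(1)$ and

$$\frac1k\sum_i u(T_iz)=u(z)+d-d'. \tag{3}$$

**Lemma 3.2.** *Suppose $f,g$ are isospectral. There is a set $K\subset F\times F'$, compact modulo $\mathbb Z(1,1)$, that is minimal among nonempty closed sets invariant under $\mathbb Z(1,1)$ and mapped into themselves by all $T_i$. It projects onto $F$ and onto $F'$, it satisfies $K=\bigcup_iT_iK$, and $u$ is constant on it.*

*Proof.* By (2), the forward orbit of a point of $F\times F'$ stays at bounded distance from the diagonal. Its closure modulo $\mathbb Z(1,1)$ is compact, so it contains a minimal set $K$.

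The projections of $K$ are closed, periodic and forward invariant, so they equal $F$ and $F'$. Likewise $\bigcup_iT_iK$ is a closed invariant subset of $K$, so it equals $K$.

Evaluating (3) at a maximum and at a minimum of $u|_K$ gives $d=d'$. Then (3) shows that the set of maximum points is forward invariant. By minimality it is all of $K$. ∎

*Proof of Theorem B.* **1 ⇒ 2.** Let $c$ be the value of $u$ on $K$. For $(x,y)\in K$ we have $\phi(x)=\psi(y)+c$ and $\phi(f_ix)=\psi(g_iy)+c$. Since $K$ projects onto both factors, translation by $c$ conjugates the cores.

**2 ⇒ 1.** Let translation by $c$ conjugate the core of $g$ to that of $f$, and choose $z$ with $u(z)=c$. Then $u(T_wz)=c$ for all $w\in W^+$. Apply (2).

**1 ⇒ 3** is trivial.

**3 ⇒ 1.** The continuous functions $\xi(i,z)=u(T_iz)-u(z)-(d-d')$ descend to $(F/\mathbb Z)\times(F'/\mathbb Z)$. On this compact space choose an ergodic stationary measure $\nu$ for the maps $T_i$, taken with equal probabilities.

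Let $z_0$ have law $\nu$, and let $i_1,i_2,\dots$ be uniform indices, independent of each other and of $z_0$. Put $z_j=T_{i_j}z_{j-1}$. The variables $\xi_j=\xi(i_j,z_{j-1})$ are bounded, stationary and ergodic, and by (3) they are martingale differences. For such a sequence, $n^{-1/2}\sum_{j\le n}\xi_j$ converges in law to $N(0,\sigma^2)$, where $\sigma^2=\mathbb E\xi_1^2$ [Bi].

For $w=a_{i_n}\cdots a_{i_1}$ we have
$$\tau(f_w)-\tau(g_w)=n(d-d')+\sum_{j\le n}\xi_j+O(1).$$
So condition 3 forces $d=d'$ and $\sigma=0$. Then every $\xi(i,\cdot)$ vanishes on the support of $\nu$, which is forward invariant. Thus $u$ is constant along some forward orbit, and (2) applies. ∎

The next lemma will let us avoid countable exceptional sets.

**Lemma 3.3.** *Suppose $f$ has no finite orbit.*

1. *Its forward- and backward-minimal sets are perfect.*
2. *Let $X$ be a forward-minimal set of $f$, or a set $K$ as in Lemma 3.2. Let $p:X\to\mathbb R$ be continuous. Suppose $p$ intertwines the unit translation of $X$ with $x\mapsto x+1$, and the $i$-th generator with $f_i$. Then $p(U)$ is uncountable for every nonempty relatively open $U\subset X$.*

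*Proof.* (1) If a minimal set has an isolated point, each of its points has an iterate equal to an integer translate of that point. Then all its points are isolated, and the set is finite modulo $\mathbb Z$, a contradiction.

(2) By minimality, $p(X)\subset\bigcup_{w\in W^+}f_w^{-1}(p(U)+\mathbb Z)$. The set $p(X)$ is closed, periodic and forward invariant, so it is uncountable by (1). ∎

## 4. Single exits imply rigidity

Let $f$ be group-minimal, with exactly one exit for every gap of every minimal set. Let $g$ be isospectral to $f$.

Choose a backward-minimal set $B$ of $f$ and the function $\phi$ given by Lemma 3.1. Then choose a forward-minimal set

$$F\subset\overline{\textstyle\bigcup_{w\in W^+}f_wB}. \tag{4}$$

Take any harmonic coordinate $(F',\psi)$ for $g$, and take $K$ from Lemma 3.2.

Say that $(x,y)$ and $(x',y')$ *cross* if $(x-x')(y-y')<0$. Crossing is an open condition, and it is preserved by every $T_w$ with $w\in W$.

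Call $(x,y)$ *ordinary* if $x$ is not in the $W$-orbit of an endpoint of a gap of $B$ or of $F$. This property is also preserved by every $T_w$. It excludes only countably many values of $x$, so ordinary points are dense in $K$ by Lemma 3.3.

**Step 1. No two points of $K$ cross.**

Suppose otherwise. Then there are ordinary crossing points $z=(x,y)$ and $z'=(x',y')$ in $K$, with $x<x'$. Define the *depth* of such a pair as the least length of a word $w\in W$ for which $f_w((x,x'))$ meets $B$. It is finite by group-minimality. Choose a pair of least depth.

We have $\phi(x)\le\phi(x')$, $\psi(y)\ge\psi(y')$ and $u(z)=u(z')$. Hence $\phi(x)=\phi(x')$, so $(x,x')$ misses $B$ and the depth is positive. Since the points are ordinary, $x$ and $x'$ lie in one gap $J$ of $B$. Let $e$ be its exit. A word realizing the depth is reduced, so the first letter it applies is $e$.

Since $K=\bigcup_iT_iK$, we have $z\in T_iK$ for some $i$. Then $x\in f_iF$, and by (4) the open set $J$ meets $f_if_vB$ for some $v\in W^+$. The reduced word $v^{-1}a_i^{-1}$ shows that $a_i^{-1}$ is an exit of $J$. Therefore $e=a_i^{-1}$ and $T_ez\in K$. The same argument gives $T_ez'\in K$.

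So $T_ez,T_ez'$ is an ordinary crossing pair in $K$ of smaller depth, a contradiction.

**Step 2. For every $w\in W$, no point of $T_wK$ crosses a point of $K$.**

Let $w=e_n\cdots e_1$ be a shortest counterexample. The statement is symmetric under $w\mapsto w^{-1}$, and $T_iK\subset K$. So Step 1 gives $n\ge2$.

Choose ordinary $z,z'\in K$ such that $T_wz$ crosses $z'$. Then the points
$$(x,y)=T_{e_1}z,\qquad (x',y')=T_{e_n\cdots e_2}^{-1}z'$$
cross each other. By minimality of $n$, neither crosses a point of $K$.

Any point of the plane whose first coordinate lies strictly between $x$ and $x'$ crosses at least one of these two points. Since $K$ projects onto $F$, no point of $F$ lies strictly between $x$ and $x'$. Both points are ordinary, so $x$ and $x'$ lie in one gap $J$ of $F$.

Now $f_{e_1}^{-1}(x)\in F$ and $f_{e_n\cdots e_2}(x')\in F$. Thus $e_1^{-1}$ and $e_2$ are both exits of $J$. They are distinct because $w$ is reduced, a contradiction.

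**Conclusion.** Fix $z=(x_0,y_0)\in K$. By Step 2, a point $(x,y)=T_wz$ with $w\in W$ crosses none of the points $z+(m,m)$, $m\in\mathbb Z$. Hence $|(x-x_0)-(y-y_0)|\le2$. By (2), $f$ and $g$ are semi-conjugate. This proves the "if" direction of Theorem A(2). ∎

## 5. Deformations: end of the proof of Theorem A

### 5.1. A gap with two exits

Let $f$ be group-minimal, and suppose a gap of a minimal set $F$ has two exits. Replacing all generators by their inverses preserves isospectrality, semi-conjugacy and the number of exits. So we may assume that $F$ is forward-minimal. Put
$$\mathcal D=\{g\in H^k:\ g_i|_F=f_i|_F\text{ for all }i\}.$$
Every $g\in\mathcal D$ is isospectral to $f$, because their forward orbits in $F$ coincide.

It suffices to find one $g\in\mathcal D$ that is not semi-conjugate to $f$. Indeed, $\mathcal D$ is convex. Along the segment from $f$ to $g$, the translation number of some word is then continuous and nonconstant, which gives continuum many semi-conjugacy classes.

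**Step 1. A chain of gaps.**

A *configuration* consists of a reduced word $e_n\cdots e_1$ and open intervals $I_0,\dots,I_n$ with $I_m=f_{e_m}I_{m-1}$, such that $I_0$ and $I_n$ meet $F$ and some $I_m$ is a gap of $F$. Configurations exist: if $v,v'$ realize different exits of a gap $J$, take the word $v'v^{-1}$ and $I_0=f_vJ$.

Choose a configuration with $n$ least. In any configuration of this length, no $I_m$ with $0<m<n$ meets $F$, since otherwise we could truncate it.

In fact, each such $I_m$ is a whole gap. If not, enlarge it to the gap containing it, and transport the enlarged interval along the word. This gives another configuration of length $n$. In it, the interval that was originally a gap has been strictly enlarged, so it meets $F$. This contradicts the preceding paragraph.

Each $f_i^{-1}$ maps $\mathbb R\setminus F$ into itself. Hence $e_1$ is a negative letter and $e_n$ is a positive letter.

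**Step 2. A piece that is used only once.**

A *piece* is a pair $(i,[J])$, where $[J]$ is a gap of $F$ modulo $\mathbb Z$. The $m$-th letter *uses* the piece $(i,[I_{m-1}])$ if $e_m=a_i$, and the piece $(i,[I_m])$ if $e_m=a_i^{-1}$.

If $f_iJ$ is a gap, regard $(i,[J])$ as an edge from $[J]$ to $[f_iJ]$. The letters $e_2,\dots,e_{n-1}$ use edges. The letters $e_1$ and $e_n$ use pieces that are not edges.

Suppose first that $[I_1],\dots,[I_{n-1}]$ are distinct. Then $e_1$ and $e_n$ use different pieces: the gaps differ if $n>2$, and the generators differ if $n=2$. So the word $w=e_n\cdots e_1$ uses its first piece exactly once.

Otherwise, let $b\le n-1$ be least such that $[I_b]=[I_c]$ for some $1\le c<b$. The vertices $[I_1],\dots,[I_{b-1}]$ form a simple path. The letter $e_b$ leaves its last vertex without backtracking, since the word is reduced. So its edge is not used by $e_1,\dots,e_{b-1}$. Put
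$$w=(e_c\cdots e_1)^{-1}e_b\cdots e_1.$$
Starting from $I_0$, this word uses the pieces numbered $1,\dots,b$ and then $c,\dots,1$. It ends at an integer translate of $I_0$, and it uses piece $b$ exactly once.

In both cases $I_0$ and $f_wI_0$ meet $F$, and $w$ uses some piece $(i,[J])$ exactly once. Replace $f_i|_J$ by an arbitrary increasing homeomorphism $J\to f_iJ$, and extend periodically. The resulting tuple $g$ lies in $\mathcal D$, and $g_w|_{I_0}$ can be made any increasing homeomorphism $I_0\to f_wI_0$.

Fix $x\in F\cap I_0$. For each $y$ in the uncountable set $F\cap f_wI_0$, we obtain a tuple $g^y\in\mathcal D$ with

$$g^y_w(x)=y. \tag{5}$$

**Step 3. Not all $g^y$ are semi-conjugate to $f$.**

Let $\mathcal E$ be the set of continuous maps $F\to\mathbb R$ commuting with $t\mapsto t+1$ and with every $f_i$. We claim that $\mathcal E$ is countable.

The tuple $f$ has no invariant probability measure. Otherwise, being group-minimal, it would be conjugate to a tuple of translations, one of them irrational, and $F$ would have no gaps. By Malicet's theorem and compactness, there is $\varepsilon>0$ such that every interval of length at most $\varepsilon$ has arbitrarily short images under positive words.

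Suppose $h,h'\in\mathcal E$ and $|h(x)-h'(x)|\le\varepsilon$. Equivariance gives $\inf_F|h-h'|=0$. By compactness $h$ and $h'$ agree at some point, and by minimality they agree everywhere. So distinct elements of $\mathcal E$ take $\varepsilon$-separated values at $x$, which proves the claim.

Now suppose every $g^y$ is semi-conjugate to $f$. Lemma 2.1 gives continuous nondecreasing maps $h_y$ with $h_yg_i^y=f_ih_y$. Their restrictions to $F$ lie in $\mathcal E$, so uncountably many $y$ give the same restriction $h$. For those $y$, equation (5) gives $h(y)=f_w(h(x))$.

By monotonicity, $h$ is then constant on a nonempty open subset of $F$. This contradicts Lemma 3.3(2).

### 5.2. Finite orbits

Suppose $f$ has an orbit with $q$ points. Then $w\mapsto\tau(f_w)$ is a homomorphism $W\to\frac1q\mathbb Z$.

Identify the circle with $\mathbb{RP}^1$. Let $b_1,b_2\in H$ be the lifts with fixed points of $z\mapsto z+1$ and $z\mapsto z/(z+1)$, and let $b_i=\mathrm{id}$ for $i>2$. All these maps send a lift of the arc $[0,\infty]$ into itself. So do the maps $b_i^t=(1-t)\,\mathrm{id}+tb_i$ for $0\le t\le1$. Hence $\tau(b^t_w)=0$ for all $w\in W^+$. On the other hand, $b_1b_2^{-1}$ covers an elliptic element of trace $1$, so $\tau(b_1b_2^{-1})\neq0$.

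Put $g_i^t(x)=q^{-1}b_i^t(qx)+\tau(f_i)$. Then
$$\tau(g_w^t)=q^{-1}\tau(b_w^t)+\tau(f_w)\qquad(w\in W).$$
Every $g^t$ is isospectral to $f$, and the translation number of $a_1a_2^{-1}$ takes continuum many values as $t$ varies. This completes the proof of Theorem A. ∎

## 6. Corollary 1 and an example

*Proof of Corollary 1.* (1) There are no gaps, so Theorems B and A and Lemma 2.1 apply.

(2) A two-sided minimal tuple is rigid by Theorem A. Suppose instead that $f$ is forward minimal and $J$ is a gap of a backward-minimal set $B$. For each $i$ there is $v\in W^+$ such that $f_vB$ meets $f_i^{-1}J$. So every $a_i^{-1}$ is an exit of $J$, and $f$ is not rigid.

(3) If there is a finite orbit, its complement is an invariant interval-domain and the core is finite modulo $\mathbb Z$. Assume there is no finite orbit, and use $\phi:\mathbb R\to\mathbb R$ from Lemma 3.1.

Suppose $\phi(F)$ is finite modulo $\mathbb Z$. Then $\phi^{-1}(\phi(F))$ is forward invariant, and it projects to a proper subset of the circle made of finitely many closed arcs and points. Its interior is nonempty because $F$ is uncountable, and this interior is an invariant interval-domain.

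Conversely, let $U$ be the lift of such a domain. Choose $F\subset\overline U$ and $B\subset\mathbb R\setminus U$. Then $\phi$ is constant on the closure of each component of $U$, so $\phi(F)$ is finite modulo $\mathbb Z$. ∎

**Example.** Take any lifts of $f_1(z)=z+2$ and $f_2(z)=z/(1-2z)$. These generate the lattice $\Gamma(2)$, so the pair is group-minimal. We check the exit condition on the circle. Put
$$A_{a_1}=[1,\infty],\quad A_{a_1^{-1}}=[-\infty,-1],\quad A_{a_2}=[-1,0],\quad A_{a_2^{-1}}=[0,1].$$
Each $f_e$ maps the complement of $A_{e^{-1}}$ onto $\operatorname{int}A_e$.

The four endpoints are the fixed points of the parabolic elements $f_1$, $f_2$, $f_1f_2$ and $f_2f_1$, so they lie in every minimal set. Hence the forward-minimal set $F$ is unique, and it lies in the forward-invariant set $A_{a_1}\cup A_{a_2}$. Since $F=f_1F\cup f_2F$ and $f_iF\subset A_{a_i}$, we have $f_e^{-1}(F\cap\operatorname{int}A_e)\subset F$ for every letter $e$.

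A gap $J$ of $F$ lies in some $\operatorname{int}A_e$. If $e_n\cdots e_1$ is reduced and $e_1\ne e^{-1}$, then $f_{e_m\cdots e_1}J\subset\operatorname{int}A_{e_m}$ for every $m$. By induction, none of these intervals meets $F$. So $e^{-1}$ is the only exit.

The backward case is the same. The pair is therefore rigid, although it is neither forward nor backward minimal. Thus the exit criterion also contains the familiar rigidity of the hyperbolic pair of pants.

## 7. Proof of Theorem C

A fixed-point-free circle homeomorphism that is $\varepsilon$-close to the identity has $\varepsilon$-dense forward and backward orbits. So (R) implies that $f$ is two-sided minimal, and hence rigid. It remains to make $g$ isospectral to $f$ by changing lifts, after mirroring $g$ if necessary in part 2. In both parts we have $Z(f)=Z(g)$.

### 7.1. Displacement intervals

Mirror both tuples if necessary. Then (R) gives words $v_n\in W^+$ and maps $A_n\in f_{v_n}+\mathbb Z$ with $A_n>\mathrm{id}$ and $\|A_n-\mathrm{id}\|_\infty\to0$. The numbers $\alpha_n=\tau(A_n)$ are positive and tend to $0$.

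We may assume that each $\alpha_n$ is irrational or of the form $1/N$. Indeed, suppose $\alpha_n=c/N$ in lowest terms with $c>1$. Some map $\hat A=A_n^r-t$, with $r\ge1$ and $t\in\mathbb Z$, has translation number $1/N$. Both $\hat A$ and $A_n\hat A^{-1}$ have positive translation number. Hence $\mathrm{id}<\hat A<A_n$, and we replace $A_n$ by $\hat A$ and $v_n$ by $v_n^r$.

From now on we suppress the index $n$. All limits are taken as $n\to\infty$. Put
$$\pi(x)=\sup_{j\in\mathbb Z}\,(A^jx-j\alpha).$$
This function is nondecreasing and satisfies $x\le\pi(x)\le x+1$, $\pi(x+1)=\pi(x)+1$ and $\pi\circ A=\pi+\alpha$. For $s\in W^+$ define
$$D_s=\pi\circ f_s-\pi,\qquad I(s)=[m(s),M(s)]=[\inf D_s,\sup D_s],\qquad \ell(s)=M(s)-m(s).$$
Choose $A'\in g_v+\mathbb Z$ with $\alpha'=\tau(A')\in(-\frac12,\frac12]$. Define $\pi',I',m',M',\ell'$ in the same way from $A'$ and $g$.

The identity $D_{st}=D_s\circ f_t+D_t$ gives

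$$\tau(f_s)\in I(s),\qquad 0\le m(st)-m(s)-m(t)\le\ell(t),\qquad \ell(st)\ge\ell(s)-\ell(t). \tag{6}$$

Let $E(s)=\{j\ge1:v^js\in Z(f)\}$. We have $\pi\circ A^jf_s-\pi=D_s+j\alpha$. Monotonicity of $\pi$, and the intermediate value theorem applied to $A^jf_s-\mathrm{id}$, give

$$-j\alpha\in\operatorname{int}I(s)+\mathbb Z\ \Longrightarrow\ j\in E(s)\ \Longrightarrow\ -j\alpha\in I(s)+\mathbb Z. \tag{7}$$

The primed versions of (6) and (7) also hold, with the *same* set $E(s)$.

For $x\le y\le x+1$ we have
$$D_s(y)-D_s(x)=1-\bigl[\pi(f_s(x+1))-\pi(f_s(y))\bigr]-\bigl[\pi(y)-\pi(x)\bigr].$$
So $\ell(s)\le1$, and likewise $\ell'(s)\le1$.

By uniform continuity, one of the intervals $[x,y]$ and $[f_s(y),f_s(x+1)]$ has length at least some $\delta>0$ depending only on $f_s$. Across that interval, $\pi$ increases by at least $\alpha\lfloor\delta/\|A-\mathrm{id}\|_\infty\rfloor$. Hence, for every fixed $s$,

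$$\frac{1-\ell(s)}{\alpha}\longrightarrow\infty. \tag{8}$$

**Lemma 7.1.** *Suppose $\alpha'=\alpha$, $\ell(s)<1-3\alpha$, and $I'(s)$ meets $I(s)+q$ for an integer $q$. Then corresponding endpoints of these two intervals differ by at most $\alpha$.*

*Proof.* Every half-open interval of length $\alpha$ meets the set $\Gamma=\{p-j\alpha:p\in\mathbb Z,\ j\ge1\}$. Suppose $M'>M+q+\alpha$. A point of $\Gamma\cap(M+q,M+q+\alpha]$ then lies in $\operatorname{int}I'(s)$ but not in $I(s)+\mathbb Z$, contradicting (7). Similarly $m'\ge m+q-\alpha$. It follows that $\ell'(s)<1-\alpha$, so the same argument applies with the two intervals exchanged. ∎

We will prove the following statement along a subsequence, after mirroring $g$ if necessary in part 2.

> **(∗)** For each fixed $s\in W^+$ and all large $n$, there is an integer $q_n(s)$ such that corresponding endpoints of $I'(s)$ and $I(s)+q_n(s)$ differ by at most $4\alpha$.

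In part 1 we have $\alpha'=\alpha$ for large $n$. Then (∗) follows from (6), (8) and Lemma 7.1, with $q_n(s)=\tau(g_s)-\tau(f_s)$.

### 7.2. Proof of (∗) in part 2

There are a generator $b$ and a constant $c>0$ such that $\ell(b)\ge c$ along a subsequence. Otherwise $\ell(a_i)\to0$ for every $i$. Helly's theorem would then give a pointwise subsequential limit $\pi_\infty$ of the functions $\pi$, with every $\pi_\infty\circ f_i-\pi_\infty$ constant. Its Stieltjes measure would be an invariant probability measure on the circle.

Pass to this subsequence and put $\lambda=\min(\ell(b),1-\ell(b))$. By (8), $\lambda/\alpha\to\infty$.

**Claim.** *For large $n$, $\alpha'=\pm\alpha$.*

Applying $Z(f)=Z(g)$ to the powers of $v$ shows that $j\alpha\in\mathbb Z$ if and only if $j\alpha'\in\mathbb Z$. So either both numbers are irrational, or $\alpha=1/N$ and $\alpha'=p/N$ with $\gcd(p,N)=1$. Put $\eta=0$ in the first case and $\eta=1/N$ in the second. The implied constants below are absolute.

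The sequences $-j\alpha$ and $-j\alpha'$ equidistribute on the circle, or on $N$ equally spaced points. By (7), the upper density of $E(b)$ equals both $\ell(b)+O(\eta)$ and $\ell'(b)+O(\eta)$. Hence $\ell'(b)=\ell(b)+O(\eta)$.

Write $\|t\|$ for the distance from $t$ to $\mathbb Z$. An arc of length $\ell$ and its rotation by $t$ have symmetric difference of length $2\min(\|t\|,\ell,1-\ell)$. For $r\geq1$, use (7) to compute in two ways the upper density of those $j$ for which exactly one of $j$ and $j+r$ lies in $E(b)$. This gives

$$\min(\|r\alpha\|,\lambda)=\min(\|r\alpha'\|,\lambda)+O(\eta). \tag{9}$$

Take $r=1$. Since $\lambda/\alpha\to\infty$, we get $|\alpha'|=\alpha+O(\eta)$. This settles the irrational case, and gives $p=O(1)$ in the rational case.

In the rational case, now take $r$ with $rp\equiv1\pmod N$. By (9), $r\equiv r_0\pmod N$ for some $r_0=O(1)$. For large $N$, the congruence $r_0p\equiv1\pmod N$ forces $r_0p=1$. So $p=\pm1$, which proves the claim.

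Pass to a subsequence on which the sign is constant. If it is negative, replace $g$ by its mirror, which does not change $Z(g)$, and redefine the primed objects. We now have $\alpha'=\alpha$.

Fix $s$ and let $n$ be large. If $\ell(s)>\alpha$ or $\ell'(s)>\alpha$, the interior of the corresponding interval meets $\Gamma$. By (7), $I'(s)$ then meets $I(s)+\mathbb Z$, and Lemma 7.1 gives (∗).

Otherwise $\ell(s),\ell'(s)\le\alpha$. By (6), both $\ell(b)$ and $\ell(bs)$ are at least $c-\alpha>\alpha$, so the preceding case applies to $b$ and to $bs$. Also by (6), both
$$m(bs)-m(b)-m(s)\quad\text{and}\quad m'(bs)-m'(b)-m'(s)$$
lie in $[0,\alpha]$. Hence $m'(s)-m(s)$ is within $3\alpha$ of an integer, and $M'(s)-M(s)$ is within $4\alpha$ of the same integer. This proves (∗).

### 7.3. Conclusion

By (∗), (6) and $\ell\le1$, for each fixed $s$ and large $n$ we have
$$|q_n(s)-(\tau(g_s)-\tau(f_s))|\le2.$$
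Pass to a diagonal subsequence on which every $q_n(s)$ is eventually equal to a constant $q(s)$. Comparing the middle inequality of (6) with its primed version gives
$$|q(st)-q(s)-q(t)|\le\max(\ell(t),\ell'(t))+12\alpha\le\ell(t)+20\alpha.$$
By (8), the right side is less than $1$ for large $n$. So $q:W^+\to\mathbb Z$ is additive.

Applying the bound $|q(s)-(\tau(g_s)-\tau(f_s))|\le2$ to the powers of $s$ now gives $q(s)=\tau(g_s)-\tau(f_s)$. Thus the tuple $(g_i-q(a_i))_i$ is isospectral to $f$. Since $f$ is rigid, the two are semi-conjugate. ∎

Neither hypothesis on $f$ in Theorem C can simply be dropped. Example 2 of [GGKV] shows that (R) cannot be replaced by two-sided minimality. Rotations by angles that are rationally independent together with $1$ satisfy (R) and all have $Z(f)=\emptyset$, so part 2 needs the absence of an invariant measure.
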